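\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{thmi}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

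\begin{document}

\title[The Le Potier function and the geometric chamber]{The Le Potier function of a surface and the walls of its geometric chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Le Potier function of an arbitrary polarized complex surface, that is, the optimal upper bound for $\ch_2/\mathrm{rk}$ of semistable sheaves in terms of the slope. We prove that it has one-sided limits everywhere, that each discontinuity is produced by finitely many stable vector bundles, and that the jump satisfies a sharp inequality in terms of their ranks.

We then show that every discontinuity gives a wall of the chamber of geometric Bridgeland stability conditions. Conversely, this chamber has a boundary over the ample cone only if some Le Potier function is discontinuous. This confirms, for all surfaces, an expectation from the work of Fu--Li--Zhao and Dell.
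\end{abstract}

\maketitle

\section{Introduction}

This paper relates the Chern classes of stable sheaves on a smooth complex projective surface $X$ to the boundary of the set of geometric stability conditions on $X$. The main tool is the Harder--Narasimhan filtration of a line bundle on a curve in $X$.

\subsection{Motivation}
Fix an ample divisor $H$ and a class $B\in\NS(X)_\R$. The \emph{slope} and the \emph{height} of a torsion-free sheaf $F$ of rank $r(F)$ are
\[
\mu(F)=\frac{H\cdot\ch_1(F)}{r(F)},\qquad h(F)=\frac{\ch_2(F)-B\cdot\ch_1(F)}{r(F)}.
\]
The \emph{Le Potier function} $\Phi=\Phi_{H,B}$ is the smallest upper semicontinuous function on $\R$ such that $h(F)\le\Phi(\mu(F))$ for all $\mu$-semistable $F$. By \cite{FLZ,Dell}, these functions cut out the \emph{geometric chamber} $U\subset\Stab(X)$, the set of stability conditions for which all skyscraper sheaves $\cO_x$ are stable of the same phase. For fixed $H$ and $B$, there is a point $\sigma_{\beta,\alpha}\in U$ for every pair with $\alpha>\Phi(\beta)$.

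The function $\Phi$ has been computed for few surfaces. On $\PP^2$, Dr\'ezet and Le Potier \cite{DLP} showed that it is a continuous function with a spike of size $1/r^2$ added at the slope of each exceptional bundle of rank $r$. Each spike gives walls of $U$ \cite{BM,Li}.

Fu, Li and Zhao \cite{FLZ} conjectured that $\Phi_{H,0}$ is discontinuous at $0$ on every regular surface. The conjecture came with the expectation that a discontinuity of $\Phi$ produces a wall of $U$, and hence non-geometric stability conditions; see the introduction of \cite{Dell}. Dell found counterexamples to the conjecture, but two questions remained. What can the discontinuities of $\Phi$ look like on a general surface? And do they correspond to walls? We answer both.

\subsection{Regularity of the Le Potier function}
A priori, $\Phi$ could oscillate or jump because of stable sheaves of unbounded rank. Our first result shows that every discontinuity comes from an actual bundle.

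\begin{thmi}\label{thm:regular}
Let $(X,H)$ be a polarized surface and $B\in\NS(X)_\R$.
\begin{enumerate}
\item The function $\Phi$ is real-valued, and the one-sided limits $\Phi(\beta-)$ and $\Phi(\beta+)$ exist at every $\beta\in\R$.
\item If $\Phi$ is discontinuous at $\beta$, then there is a $\mu$-stable vector bundle $E$ with $\mu(E)=\beta$ and $h(E)=\Phi(\beta)$. In particular, $\Phi$ is continuous at every irrational number.
\item For every $\beta$ and either sign,
\[
\sum_E r(E)^2\cdot\max\{0,\ h(E)-\Phi(\beta\pm)\}\le 1,
\]
where $E$ runs over the isomorphism classes of $\mu$-stable vector bundles of slope $\beta$.
\end{enumerate}
\end{thmi}

Thus there are only finitely many bundles as in (b), and the jump at $\beta=p/q$ is at most $1/q^2$. On $\PP^2$, equality holds in (c) at every exceptional slope. Proposition \ref{prop:modulus} gives an explicit modulus of continuity.

\subsection{Walls}
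Up to the action of $\C$, the central charge at a point of $\partial U=\overline U\setminus U$ satisfies $Z(\cO_x)=-1$ and $\Im Z=\theta\cdot\ch_1-\beta r$ for a nef class $\theta$. We call the boundary point \emph{ample} if $\theta$ is ample.

\begin{thmi}\label{thm:walls}
Let $X$ be a smooth projective surface.
\begin{enumerate}
\item Suppose that $\Phi(\beta-)<\Phi(\beta)$, and let $\alpha<\Phi(\beta)$ be sufficiently close to $\Phi(\beta)$. Then, as $t\uparrow\beta$, the stability conditions $\sigma_{t,\alpha}$ converge to a stability condition for which every $\cO_x$ is strictly semistable. The same holds for $t\downarrow\beta$ if $\Phi(\beta+)<\Phi(\beta)$.
\item The chamber $U$ has an ample boundary point if and only if $\Phi_{H,B}$ is discontinuous for some ample divisor $H$ and some $B\in\NS(X)_\R$.
\end{enumerate}
\end{thmi}

On the left of $\beta$, the bundles $E$ of Theorem \ref{thm:regular}(b) destabilize $\cO_x$ as subobjects. On the right, their shifts $E[2]$ do so as quotients.

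\subsection{Consequences}
In Picard rank one, Theorem \ref{thm:walls} decides whether $U$ has a boundary at all. Theorem \ref{thm:regular} also gives a topological bound for the jumps.

\begin{thmi}\label{thm:conseq}
\leavevmode
\begin{enumerate}
\item If $X$ has Picard rank one, then $U$ is a connected component of $\Stab(X)$ if and only if $\Phi$ is continuous.
\item If $X$, of any Picard rank, has a connected \'etale cover of degree $k$, then $\Phi(\beta)-\Phi(\beta\pm)\le1/k$ for all $\beta$. In particular, if $\pi_1^{\text{\rm\'et}}(X)$ is infinite, then every $\Phi_{H,B}$ is continuous.
\end{enumerate}
\end{thmi}

\subsection{Relation to existing work}
The description of $U$ in terms of $\Phi$ is due to Fu, Li and Zhao \cite{FLZ} in Picard rank one and to Dell \cite{Dell} in general. Rekuski \cite{Rek} proved that $U$ is contractible. The link between discontinuities and walls was known in cases where the stable sheaves are well understood, such as K3 surfaces \cite{BriK3} and the plane \cite{BM,Li}. Continuity was known for surfaces with finite Albanese morphism \cite{LR} and for their free abelian quotients \cite{Dell}, by computing $\Phi$. We are not aware of an earlier result on the regularity of $\Phi$ for an arbitrary surface.

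Wall-crossing for sheaves on curves has been used to study the curves, for example in \cite{Bay,Fey}. In Section \ref{sec:curve} we use it to produce stable bundles of small rank on the surface. The kernels in the proof of Theorem \ref{thm:regular}(c) are a variant of the bundles of \cite{Laz}.

The heart in Section \ref{sec:wall} is a version of the one that Bayer and Macr\`i \cite[Section 5]{BM} attach to an exceptional bundle on $\PP^2$, and we use their criterion for Harder--Narasimhan filtrations. Our bundles need not be exceptional, and no classification of stable sheaves is available. The main work in that section is therefore the support property.

Walls over the boundary of the ample cone arise from rational curves in \cite{BriK3,Toda,TX}. We do not study them here.

\subsection{Open questions}
We do not decide when $\Phi(\beta-)=\Phi(\beta+)$. We also do not determine the full set of $\alpha$ for which the limit in Theorem \ref{thm:walls}(a) exists. Our proof of Theorem \ref{thm:regular} uses that $H$ is rational, and it would be interesting to treat real ample classes.

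\subsection{Plan of the paper}
Section \ref{sec:geom} recalls the description of $U$. Section \ref{sec:curve} contains the key estimate, from which Theorem \ref{thm:regular} is deduced in Section \ref{sec:regular}. In Section \ref{sec:wall} we construct the walls. Section \ref{sec:boundary} completes the proofs of Theorems \ref{thm:walls} and \ref{thm:conseq}. Appendix \ref{app:hom} gives a bound on Ext groups.

\subsection{Notation}
Replacing $H$ by a multiple only rescales slopes and imaginary parts of central charges. So we assume that $H$ is very ample, put $n=H^2$, and fix a smooth curve $D\in|H|$. For $E\in\mathrm D^b(X)$ we write $v(E)$ for its numerical class, and
\[
r(E)=\ch_0(E),\qquad d(E)=H\cdot\ch_1(E),\qquad c(E)=\ch_2(E)-B\cdot\ch_1(E).
\]
Thus $\mu=d/r$ and $h=c/r$. We fix a norm on numerical classes with $\|v(E)\|\ge|r(E)|$. Stability conditions are numerical and have the support property: $\|v(E)\|\le C|Z(E)|$ for a constant $C$ and all semistable $E$.

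All $\mu$-semistable sheaves are torsion-free. The \emph{$\mu$-stable factors} of a torsion-free sheaf are the factors of a refinement of its slope Harder--Narasimhan filtration into $\mu$-stable sheaves. We write $\hom$ and $\ext^j$ for the dimensions of $\Hom$ and $\Ext^j$. The notation $a\ll b$ means $a\le Cb$ for a constant $C>0$ independent of the varying objects.

\section{Geometric stability conditions}\label{sec:geom}

We collect some elementary properties of $\Phi$, and the facts about $U$ that we need.

Every $\mu$-semistable sheaf has a $\mu$-stable factor of at least the same height. Passing to the double dual does not decrease the height. Hence $\Phi$ can be computed using $\mu$-stable vector bundles only. Dualizing these gives
\begin{equation}\label{eq:dual}
\Phi_{H,B}(\beta)=\Phi_{H,-B}(-\beta).
\end{equation}

\begin{Lem}\label{lem:bounds}
Let $f(\beta)=\beta^2/2n-\beta\,B\cdot H/n$. Then $f-n\le\Phi\le f+C$ for a constant $C$. For $\mu$-semistable sheaves $F$ with slope in a fixed compact interval, we have $\|v(F)\|\ll r(F)+|c(F)|$.
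\end{Lem}

\begin{proof}
Let $\nu=\ch_1(F)/r(F)$, and denote the projection to $H^\perp$ by $\perp$. The Bogomolov inequality gives
\[
h(F)\le f(\mu(F))-\tfrac12(B^\perp)^2+\tfrac12(\nu^\perp-B^\perp)^2 .
\]
Since $H^\perp$ is negative definite, this proves the upper bound and the last assertion.

For the lower bound, choose a finite map $\pi\colon X\to\PP^2$ with $\pi^*\cO(1)=\cO(H)$. By \cite{DLP} (see \cite[Theorem 2.3]{BM}), for every rational $t$ there is a $\mu$-stable sheaf on $\PP^2$ of slope $t$ with $\ch_2/r=t^2/2-1$. The pull-back of its double dual is $\mu$-semistable \cite[Lemma 3.2.2]{HL}. It has slope $nt$ and height at least $f(nt)-n$.
\end{proof}

For $\beta\in\R$, let $\cT_\beta\subset\Coh X$ be generated under extensions by the torsion sheaves and the $\mu$-stable sheaves of slope $>\beta$. Let $\cF_\beta$ be generated by the $\mu$-stable sheaves of slope $\le\beta$. Put
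\[
\cA_\beta=\langle\cF_\beta[1],\cT_\beta\rangle,\qquad Z_{\beta,\alpha}=-(c-\alpha r)+i(d-\beta r).
\]
These definitions, like that of $\Phi$, also make sense for a real ample class $H$. The following is the description of $U$, with $\alpha$ and $\beta$ rescaled by $H^2$.

\begin{Thm}[{\cite{FLZ}, \cite[Theorem 5.10]{Dell}}]\label{thm:Dell}
For a real ample class $H$, a class $B\in\NS(X)_\R$ and $\alpha>\Phi_{H,B}(\beta)$, the pair $\sigma_{\beta,\alpha}=(Z_{\beta,\alpha},\cA_\beta)$ is a geometric stability condition. It depends continuously on $(H,B,\beta,\alpha)$. Every geometric stability condition for which $\cO_x$ has phase $1$ and central charge $-1$ is of this form. The set $U$ is open and connected.
\end{Thm}

The duality $\mathbb D=\mathrm R\cH om(-,\cO_X)[2]$ fixes every $\cO_x$. It acts on $\Stab(X)$ by sending $(Z,\cP)$ to the stability condition with central charge $\overline{Z\circ\mathbb D}$ and slicing $\phi\mapsto\mathbb D\cP(2-\phi)$. By Theorem \ref{thm:Dell}, it exchanges the parameters $(B,\beta,\alpha)$ and $(-B,-\beta,\alpha)$. Together with \eqref{eq:dual}, this allows us to exchange left and right in all statements below.

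We will often use the following property of a tilted heart $\langle\cF[1],\cT\rangle$. A subobject $A$ of a sheaf $E\in\cT$ is itself a sheaf in $\cT$, and the kernel of the map of sheaves $A\to E$ is $\cH^{-1}(E/A)\in\cF$.

Finally, we need a local form of the wall-and-chamber structure of \cite[Section 9]{BriK3} and \cite[Proposition 3.3]{BM}.

\begin{Lem}\label{lem:local}
Let $\tau=(Z,\cP)$ be a stability condition with $Z(\cO_x)=-1$ and $\cO_x\in\cP(1)$ for all $x$. The proper non-zero subobjects of the $\cO_x$ in $\cP(1)$ have finitely many classes $v_1,\dots,v_l$. A stability condition $\tau'=(Z',\cP')$ close to $\tau$ with $Z'(\cO_x)=-1$ is geometric if and only if $\Im Z'(v_j)>0$ for all $j$.
\end{Lem}

\begin{proof}
By the support property, the $\tau$-semistable objects with $|Z|\le2$ have finitely many classes. This proves the first claim. It also gives $0<\delta<1/8$ such that these objects have no phase in $(1-2\delta,1+2\delta)$ other than $1$. Let $\tau'$ be at distance less than $\delta$ from $\tau$.

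Suppose that $\cO_x$ is not $\tau'$-stable. Then there is a triangle $A\to\cO_x\to A'$ of non-zero objects of $\cP'((1-\delta,1+\delta))$ with $\Im Z'(A)\le0$. The $\tau$-Harder--Narasimhan factors of $A$ and $A'$ have phases in $(1-2\delta,1+2\delta)$, and their central charges add up to $-1$. So they have $|Z|\le2$, and hence phase $1$. Therefore $v(A)$ is one of the $v_j$.

Conversely, an exact sequence $A\to\cO_x\to A'$ of non-zero objects of $\cP(1)$ is also exact in $\cP'((\frac12,\frac32])$. If $\cO_x$ is $\tau'$-stable, this forces $\Im Z'(A)>0$.
\end{proof}

\section{Destabilizing a sheaf on a curve}\label{sec:curve}

Consider the line through a point $(\beta,\alpha)$ above the graph of $\Phi$ that touches the graph to the right of $\beta$. In this section we show that, if this line is steep, it touches the graph at a stable bundle of small rank.

Let $P$ be a line bundle on $D$ with $\chi(P)=m$, considered as a sheaf on $X$. Then
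\[
r(P)=0,\qquad d(P)=n,\qquad c(P)=m+\kappa,\qquad\text{where }\kappa=(\tfrac12K_X-B)\cdot H .
\]
For a torsion-free sheaf $G$, the map $\Hom(G^{\vee\vee},P)\to\Hom(G,P)$ is injective because $P$ is pure. Riemann--Roch on $D$ therefore gives
\begin{equation}\label{eq:RR}
\hom(G,P)\ge r(G)\,(m-\mu(G)).
\end{equation}

For $\alpha>\Phi(\beta)$, define
\begin{gather*}
S(\beta,\alpha)=\sup\left\{\frac{h(F)-\alpha}{\mu(F)-\beta}\ \colon\ F\text{ is $\mu$-stable},\ \beta<\mu(F)\le\beta+n\right\},\\
M(\beta)=\frac{\beta+n+\kappa+1}{n}.
\end{gather*}
The supremum is finite by upper semicontinuity and Lemma \ref{lem:bounds}.

\begin{Prop}\label{prop:key}
If $S=S(\beta,\alpha)$ is larger than $M=M(\beta)$, then the supremum is attained by a $\mu$-stable vector bundle $G$ with
\[
r(G)^2\,(\mu(G)-\beta)\,(S-M)\le1 .
\]
\end{Prop}

\begin{proof}
We work with $\sigma=\sigma_{\beta,\alpha}$. Put $e=d-\beta r$ and $\lambda=(c-\alpha r)/e$. The phase of an object of $\cA_\beta$ is an increasing function of $\lambda$. For a torsion-free sheaf, $\lambda=(h-\alpha)/(\mu-\beta)$.

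Choose $P$ with $Sn-\kappa-1\le m<Sn-\kappa$. Then
\begin{equation}\label{eq:m}
\lambda(P)<S\qquad\text{and}\qquad m-(\beta+n)\ge n(S-M)>0 .
\end{equation}
Let $A\subset P$ be the first step of the $\sigma$-Harder--Narasimhan filtration.

\emph{Step 1: $\lambda(A)\ge S$.} Let $F$ be $\mu$-stable with $\beta<\mu(F)\le\beta+n$, and let $F'\subset F$ be the first step of its $\sigma$-Harder--Narasimhan filtration. The sheaf $F'$ is an extension of a subsheaf of $F$ by a sheaf in $\cF_\beta$. So it is torsion-free with $\mu(F')\le\beta+n$. By \eqref{eq:RR} and \eqref{eq:m} there is a non-zero map $F'\to P$. Hence $\lambda(A)\ge\lambda(F')\ge\lambda(F)$.

\emph{Step 2: let $A'\subset P$ be a non-zero subobject with $\lambda(A')\ge S$. Then $A'$ is torsion-free, and all its $\mu$-stable factors have slope in $(\beta,\beta+n]$ and $\lambda=S$.} We have $e(A')\le e(P)=n$. The kernel of $A'\to P$ is torsion-free, so the torsion subsheaf of $A'$ embeds in $P$. If this subsheaf is non-zero, it has $e=n$. The torsion-free quotient of $A'$ then lies in $\cT_\beta$ and has $e\le0$, so it vanishes. Thus $A'$ is a subsheaf of $P$, and $\lambda(A')\le\lambda(P)<S$, a contradiction.

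So $A'$ is torsion-free. Each of its $\mu$-stable factors has $0<e\le n$, hence slope in $(\beta,\beta+n]$, hence $\lambda\le S$. As $\lambda(A')$ is a weighted average of these numbers, they all equal $S$.

\emph{Step 3.} By Steps 1 and 2, $\lambda(A)=S$. Let $G\subset A$ be a $\sigma$-stable subobject with $\lambda(G)=S$. Step 2 applies to $G$. The first $\mu$-stable factor of $G$ is then a subobject of $G$ in $\cA_\beta$ of the same phase, so it equals $G$. Thus $G$ is $\mu$-stable and attains the supremum. It is locally free, since otherwise $\lambda(G^{\vee\vee})>S$.

We have $\Hom(G,P)=\Hom(G,A)$. As $G$ is stable and $A$ is semistable of the same phase, the map $\Hom(G,A)\otimes G\to A$ is injective in $\cA_\beta$. Therefore
\[
r(G)\,n\,(S-M)\le\hom(G,P)\le\frac{e(A)}{e(G)}\le\frac{n}{r(G)(\mu(G)-\beta)},
\]
where the first inequality follows from \eqref{eq:RR} and \eqref{eq:m}.
\end{proof}

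\section{Regularity of the Le Potier function}\label{sec:regular}

We now prove Theorem \ref{thm:regular}. The slope of the bundle in Proposition \ref{prop:key} is a very good rational approximation of $\beta$. Such approximations are sparse, so we can apply the proposition repeatedly and add up the errors.

\begin{Prop}\label{prop:modulus}
Let $\beta<t<b\le\beta+n$, and let $Q$ be the smallest denominator of a rational number in the open interval $(\beta,b)$. Then
\[
\Phi(t)\le\Phi(\beta)+\Big(M(\beta)+2+\frac1{b-\beta}\Big)(t-\beta)+\frac2{Q^2}.
\]
\end{Prop}

\begin{proof}
Write $M=M(\beta)$, $\epsilon(F)=\mu(F)-\beta$ and $h'(F)=h(F)-M\epsilon(F)$. Choose $\alpha_0>\Phi(\beta)$. Given $\alpha_j\ge\alpha_0$, put $S_j=S(\beta,\alpha_j)-M$. Then
\begin{equation}\label{eq:line}
h'(F)\le\alpha_j+S_j\,\epsilon(F)
\end{equation}
for all $\mu$-stable $F$ with $0<\epsilon(F)\le n$.

If $S_j\le2$, we stop. Otherwise let $G_j$ be the bundle given by Proposition \ref{prop:key}. Let $\epsilon_j=\epsilon(G_j)$, and let $q_j\le r(G_j)$ be the denominator of $\mu(G_j)$. Then
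\begin{equation}\label{eq:step}
S_j\epsilon_j\le q_j^{-2},\qquad\text{and in particular}\qquad\epsilon_j<\tfrac12q_j^{-2}.
\end{equation}
We continue with $\alpha_{j+1}=\alpha_j+S_j\epsilon_j$.

If $G_{j+1}$ is defined, then $h'(G_{j+1})>\alpha_{j+1}$. So \eqref{eq:line} gives $\epsilon_{j+1}>\epsilon_j$, and
\[
\frac1{q_jq_{j+1}}\le\epsilon_{j+1}-\epsilon_j<\frac1{2q_{j+1}^2}.
\]
Hence $q_j>2q_{j+1}$. It follows that the process stops, and that the sum of $q_j^{-2}$ over all $j$ with $\mu(G_j)<b$ is at most $2/Q^2$.

Let $F$ be $\mu$-stable with $\beta<\mu(F)<b$. Let $j$ be the first index at which the process stops or $\epsilon_j\ge\epsilon(F)$. By \eqref{eq:step} we have $\alpha_j\le\alpha_0+\sum_{i<j}q_i^{-2}$, and $\mu(G_i)<b$ for $i<j$. Moreover,
\[
S_j\,\epsilon(F)\le
\begin{cases}
2\epsilon(F)&\text{if the process stops at $j$,}\\
q_j^{-2}&\text{if }\mu(F)\le\mu(G_j)<b,\\
\epsilon(F)/(b-\beta)&\text{if }\mu(G_j)\ge b.
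\end{cases}
\]
In each case, \eqref{eq:line} yields
\[
h'(F)\le\alpha_0+\frac2{Q^2}+\Big(2+\frac1{b-\beta}\Big)\epsilon(F).
\]
The claim follows by letting $\alpha_0\to\Phi(\beta)$ and $(\mu(F),h(F))\to(t,\Phi(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
(a) By Lemma \ref{lem:bounds}, $\Phi$ is locally bounded. Fix $\beta_0\in\R$ and $Q_0>0$. Choose $b\in(\beta_0,\beta_0+\frac12)$ such that all rational numbers in $(\beta_0,b)$ have denominator at least $Q_0$.

Choose $t_k\downarrow\beta_0$ along which $\Phi$ tends to its upper limit from the right. Then choose $\beta_k\in(\beta_0,t_k)$ along which $\Phi$ tends to its lower limit from the right. By Proposition \ref{prop:modulus}, applied to $\beta_k<t_k<b$, the two limits differ by at most $2/Q_0^2$. So $\Phi(\beta_0+)$ exists. By \eqref{eq:dual}, so does $\Phi(\beta_0-)$.

(b) Let $\beta_0$ be a point of discontinuity. By upper semicontinuity and \eqref{eq:dual}, we may assume that $\Phi(\beta_0-)<\Phi(\beta_0)$.

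If $\beta_0$ were irrational, its small neighbourhoods would contain only rational numbers with large denominators. Proposition \ref{prop:modulus} with $t=\beta_0$ and $\beta\uparrow\beta_0$ would then give $\Phi(\beta_0)\le\Phi(\beta_0-)$. So $\beta_0$ is rational, with denominator $q$ say.

Fix $\alpha$ with $\Phi(\beta_0-)<\alpha<\Phi(\beta_0)$. For $\beta<\beta_0$ close to $\beta_0$ we have $\Phi<\alpha$ on $[\beta,\beta_0)$, and
\begin{equation}\label{eq:Slarge}
S(\beta,\alpha)\ge\frac{\Phi(\beta_0)-\alpha}{\beta_0-\beta}>M(\beta)+q .
\end{equation}
The bundle $G$ of Proposition \ref{prop:key} has $h(G)>\alpha$, so $\mu(G)\ge\beta_0$. If $\mu(G)>\beta_0$, then $\mu(G)-\beta\ge1/(q\,r(G))$. The proposition then gives $S(\beta,\alpha)-M(\beta)\le q$, contradicting \eqref{eq:Slarge}. Hence $\mu(G)=\beta_0$. The first inequality in \eqref{eq:Slarge} now shows that $h(G)=\Phi(\beta_0)$.

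(c) By \eqref{eq:dual} it suffices to treat $\Phi(\beta-)$. Let $E_1,\dots,E_k$ be pairwise non-isomorphic $\mu$-stable bundles of slope $\beta$, with ranks $r_i$ and heights $h_i$. Let $P$ be a line bundle on $D$ with $\chi(P)=m$ large. Then $\hom(E_i,P)=r_i(m-\beta)$, and evaluation gives an exact sequence
\[
0\to N\to W=\bigoplus_i\Hom(E_i,P)\otimes E_i\to P\to0 .
\]

We claim that all $\mu$-stable factors of $N$ have slope $<\beta$. Otherwise, $N$ has a $\mu$-stable subsheaf of slope $\beta$. Its double dual embeds in $W$, so it is isomorphic to some $E_i$. The composition $E_i\to W\to P$ vanishes outside a finite set, so it is zero. This is impossible, because $\Hom(E_i,W)\to\Hom(E_i,P)$ is bijective.

Given $\delta>0$, choose $\epsilon>0$ with $\Phi\le\Phi(\beta-)+\delta$ on $[\beta-\epsilon,\beta)$. We have $d(N)-\beta r(N)=-n$. So all factors of $N$ have slope at least $\beta-n$, and those of slope $<\beta-\epsilon$ have total rank at most $n/\epsilon$. By Lemma \ref{lem:bounds},
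\begin{equation}\label{eq:leftbound}
c(N)\le(\Phi(\beta-)+\delta)\,r(N)+C_\delta
\end{equation}
for a constant $C_\delta$ independent of $N$. On the other hand,
\[
r(N)=(m-\beta)\sum_ir_i^2,\qquad c(N)=(m-\beta)\sum_ir_i^2h_i-m-\kappa .
\]
We divide \eqref{eq:leftbound} by $m$, and let $m\to\infty$ and then $\delta\to0$. This gives $\sum_ir_i^2(h_i-\Phi(\beta-))\le1$.
\end{proof}

\section{Constructing a wall}\label{sec:wall}

Throughout this section we assume that $\Phi(\beta-)<\Phi(\beta)$. By Theorem \ref{thm:regular}, $\beta$ is rational, with denominator $q$ say. The $\mu$-stable bundles of slope $\beta$ and height $\Phi(\beta)$ form a finite non-empty set $\{F_1,\dots,F_k\}$. Let $\cE\subset\Coh X$ be their extension closure. The $F_i$ are simple and have no maps to each other. Hence $\cE$ is an abelian subcategory of finite length whose simple objects are the $F_i$. Put
\[
e=d-\beta r\in\tfrac1q\Z,\qquad u=c-\Phi(\beta)\,r .
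\]
Both functions vanish on $\cE$.

Let $\cT$ be the extension closure of $\cT_\beta$ and $\cE$. A proper quotient of $F_i$ lies in $\cT_\beta$, so $\cT$ is closed under quotients. It is therefore a torsion class, with torsion-free class
\[
\cF=\{N\in\cF_\beta\ \colon\ \Hom(F_i,N)=0\text{ for all }i\}.
\]
Let $\cA=\langle\cF[1],\cT\rangle$. For $\eta>0$ put
\[
Z_\eta=Z_{\beta,\Phi(\beta)-\eta}=-(u+\eta r)+ie .
\]

\begin{Thm}\label{thm:construct}
For all sufficiently small $\eta>0$, the pair $\tau_\eta=(Z_\eta,\cA)$ is a stability condition.
\end{Thm}

We have $e\ge0$ on $\cA$. A sheaf in $\cT$ with $e=0$ is an iterated extension of the $F_i$ and of skyscraper sheaves. There are no non-trivial extensions between a vector bundle and a skyscraper sheaf on a surface. So such a sheaf is the direct sum of an object of $\cE$ and a sheaf of finite length. It follows that each $F_i$ is a simple object of $\cA$, and that all proper subobjects of $\cO_x$ in $\cA$ lie in $\cE$.

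Before proving the theorem, we deduce Theorem \ref{thm:walls}(a).

\begin{Cor}\label{cor:limit}
Let $\alpha=\Phi(\beta)-\eta$ with $\eta>0$ small. Then $\sigma_{t,\alpha}\to\tau_\eta$ as $t\uparrow\beta$. Every $\cO_x$ is $\tau_\eta$-semistable, and has each $F_i$ as a proper subobject of the same phase.
\end{Cor}

\begin{proof}
Both $\cO_x$ and $F_i$ have phase $1$. A non-zero map $F_i\to\cO_x$ is injective in $\cA$, since $F_i$ is simple.

By Bridgeland's deformation theorem \cite{BriStab}, $\tau_\eta$ deforms to stability conditions with central charge $Z_{t,\alpha}$ for $t$ near $\beta$. A proper non-zero subobject $A\subset\cO_x$ lies in $\cE$. So $\Im Z_{t,\alpha}(A)=(\beta-t)\,r(A)$ is positive for $t<\beta$. By Lemma \ref{lem:local}, these deformations are geometric. By Theorem \ref{thm:Dell}, they are the $\sigma_{t,\alpha}$.
\end{proof}

The case $\Phi(\beta+)<\Phi(\beta)$ follows by applying $\mathbb D$.

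The rest of the section proves Theorem \ref{thm:construct}. The objects of $\cE$ have very small central charge, and we have to bound how often they can occur inside a semistable object. All implied constants below are independent of $\eta$.

\begin{Lem}\label{lem:projective}
The category $\cE$ has a projective generator $\Pi$.
\end{Lem}

\begin{proof}
Fix a line bundle $P$ on $D$ with $\Hom(F_i,P)\ne0$ and $\Ext^1(F_i,P)=0$ for all $i$. Let $T\in\cE$ have simple socle. A non-zero map from the socle to $P$ extends to $T$. Let $N$ be the kernel of the extension.

If $N$ had a $\mu$-stable subsheaf of slope $\beta$, its double dual would be a copy of some $F_i$ in $T$ that maps to zero in $P$. But the only such subsheaf of $T$ is the socle. So all $\mu$-stable factors of $N$ have slope $<\beta$. As $e(N)=-n$, the bound \eqref{eq:leftbound} applies to $N$. Hence
\[
\Phi(\beta)\,r(T)-c(P)\le c(N)\le(\Phi(\beta-)+\delta)\,r(T)+C_\delta .
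\]
For small $\delta$, this bounds $r(T)$.

Thus each $F_i$ has a maximal essential extension in $\cE$, and this extension is injective. The sum $I$ of these extensions is an injective cogenerator. So $\cE^{\mathrm{op}}$ is the category of finite-dimensional modules over the finite-dimensional algebra $\End(I)$, and $\cE$ has a projective generator.
\end{proof}

Since $\cE$ is closed under extensions, $\Ext^1_X(\Pi,T)=0$ for all $T\in\cE$. We measure the size of an object of $\mathrm D^b(X)$ by
\[
s(E)=\|v(E)\|+\sum_j\ext^j(\Pi,E).
\]
This function is invariant under shifts and subadditive on exact triangles.

\begin{Lem}\label{lem:count}
Let $E$ be an object of $\Coh X$ or of $\cA$ with $\Hom(\Pi,E)=0$. Suppose that $E$ has a finite filtration in that category whose factors are objects $T_j\in\cE$ and further objects $Y_l$, in any order. Then $\sum_js(T_j)\ll\sum_ls(Y_l)$.
\end{Lem}

\begin{proof}
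Both hearts contain $\Pi$. By the long exact sequence, the function $g=\hom(\Pi,-)-\ext^1(\Pi,-)$ is superadditive on their short exact sequences. Therefore
\[
0\ge g(E)\ge\sum_j\hom(\Pi,T_j)-\sum_l\ext^1(\Pi,Y_l).
\]
Finally, $\hom(\Pi,T_j)$ is at least the length of $T_j$ in $\cE$.
\end{proof}

Next we fix some test objects. Choose smooth very ample curves $D_1,\dots,D_\rho$ whose classes form a basis of $\NS(X)_\R$, and such that $H=\sum a_iD_i$ with all $a_i>0$. Choose line bundles $P_i$ on $D_i$ with $m_i=\chi(P_i)$ so large that $\sum a_im_i\ge\beta+1$ and $(\Pi\otimes\omega_X)^\vee\otimes P_1$ is globally generated. Put
\[
\cL=\{P_i,\ P_i\otimes\omega_X^{-1}\ \colon\ 1\le i\le\rho\},\qquad n_0=\max_iH\cdot D_i .
\]
Given constants $C_0,\Lambda>0$, we call an object $Y\in\cA$
\begin{align*}
&\text{\emph{positive}}&&\text{if}\quad s(Y)\le C_0(\Lambda e(Y)+u(Y)),\\
&\text{\emph{negative}}&&\text{if}\quad s(Y)\le C_0(\Lambda e(Y)-u(Y))\ \text{ and }\ e(Y)>0.
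\end{align*}
Both properties persist when the constants are increased.

\begin{Lem}\label{lem:signs}
The constants can be chosen so that the following hold.
\begin{enumerate}
\item If all $\mu$-stable factors of $N\in\cF$ have slope at least $\beta-n_0$, then $N[1]$ is positive.
\item Every quotient in $\cA$ of an object of $\cL$ is positive.
\item Every subobject in $\cA$ of an object of $\cL$ is negative or lies in $\cE$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) By Theorem \ref{thm:regular}(c), only finitely many $\mu$-stable bundles of slope $\beta$ have height at least $\frac12(\Phi(\beta)+\Phi(\beta-))$. If a $\mu$-stable sheaf $Y$ is not locally free, then $h(Y)\le h(Y^{\vee\vee})-1/r(Y)$. So there are $\epsilon_0,\eta_0>0$ such that $u(Y)\le-\eta_0\,r(Y)$ for all $\mu$-stable $Y$ with slope in $[\beta-\epsilon_0,\beta]$, apart from the $F_i$.

If $Y$ is $\mu$-stable with slope in $[\beta-n_0,\beta-\epsilon_0]$, then $r(Y)\ll|e(Y)|$ and $u(Y)\ll r(Y)$. Now take $\Lambda$ large, and let $Y$ be a $\mu$-stable factor of $N$ other than the $F_i$. By the two estimates, together with Lemmas \ref{lem:bounds} and \ref{lem:hom},
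\[
s(Y)\ll r(Y)+|u(Y)|\ll\Lambda|e(Y)|-u(Y).
\]
We add these inequalities, and bound the remaining factors by Lemma \ref{lem:count}. The result is $s(N)\ll\Lambda|e(N)|-u(N)$, as required.

(b) Each $P\in\cL$ is positive for large constants, since $e(P)>0$. Let $J\subset P$ be a non-zero subobject. The map of sheaves $J\to P$ is non-zero, so $\cH^0(P/J)$ has finite length. Such sheaves are positive, because $u(\cO_x)=1$ and $s(\cO_x)$ is constant. The sheaf $N=\cH^{-1}(P/J)\in\cF$ has $|e(N)|\le e(P)\le n_0$, so (a) applies to it. Hence $P/J$ is positive.

(c) Let $J\subset P$ be a subobject. If $e(J)=0$, then $J\in\cE$, since $\Hom(\cO_x,P)=0$. Otherwise $e(J)\ge1/q$. By (b),
\[
s(J)\le s(P)+s(P/J)\le s(P)+C_0(\Lambda e(P)+u(P)-u(J)).
\]
So $J$ is negative after increasing $\Lambda$.
\end{proof}

We fix such constants from now on.

\begin{Lem}\label{lem:HN}
For small $\eta>0$, $Z_\eta$ is a stability function on $\cA$ with Harder--Narasimhan filtrations. For $E\in\cA$ with $e(E)=0$ we have $\eta\,\|v(E)\|\ll|Z_\eta(E)|$.
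\end{Lem}

\begin{proof}
Let $E\in\cA$ have $e(E)=0$. Then $N=\cH^{-1}(E)$ is zero or $\mu$-semistable of slope $\beta$, and $\cH^0(E)=T\oplus T_0$ with $T\in\cE$ and $T_0$ of finite length. By Lemma \ref{lem:signs}(a),
\[
-Z_\eta(E)\ge(C_0^{-1}-\eta)\,s(N)+\eta\,r(T)+\operatorname{length}(T_0).
\]
So for $\eta\le1/(2C_0)$, $Z_\eta$ is a stability function and the last assertion holds. Moreover, $|Z_\eta|$ has a positive lower bound on non-zero objects with $e=0$.

The image of $\Im Z_\eta$ is discrete. By \cite[Proposition B.2]{BM}, Harder--Narasimhan filtrations then exist provided that every chain $A_1\subset A_2\subset\dots\subset E$ with $e(A_j)=0$ stabilizes. In such a chain, the subsheaves $\cH^{-1}(A_j)\subset\cH^{-1}(E)$ stabilize. The inequality
\[
\hom(\Pi,\cH^0(A_j))\le\hom(\Pi,E)+\ext^2(\Pi,\cH^{-1}(A_j))
\]
then bounds the lengths of both summands of $\cH^0(A_j)$. So $|Z_\eta(A_j)|$ is bounded. Each strict inclusion increases it by a definite amount, so the chain stabilizes.
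\end{proof}

\begin{Lem}\label{lem:middle}
Suppose that $W\in\cA$ has no non-zero subobject that is positive or in $\cE$, and no non-zero quotient that is negative or in $\cE$. Then $s(W)\ll e(W)+|u(W)|$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:signs}, $\Hom(P,W)=\Hom(W,P)=0$ for all $P\in\cL$. By Serre duality, $\Ext^j(W,P_i)=0$ for $j\ne1$. So $\chi(W,P_i)\le0$, that is,
\begin{equation}\label{eq:chi}
\ch_1(W)\cdot D_i\ge m_i\,r(W).
\end{equation}
Adding these inequalities with weights $a_i$ gives $e(W)\ge(\sum a_im_i-\beta)\,r(W)$. Hence $r(W)\le e(W)$.

All $\mu$-stable factors of $\cH^{-1}(W)$ have slope $<\beta-n_0\le\beta-1$. Otherwise, the shift of a step in its slope Harder--Narasimhan filtration would be a positive subobject of $W$. Hence $r(W)\ge-e(W)$.

By \eqref{eq:chi}, each $\ch_1(W)\cdot D_i$ is now bounded below by a fixed multiple of $-e(W)$. Their weighted sum $d(W)=e(W)+\beta r(W)$ is bounded above by a fixed multiple of $e(W)$. So $\|\ch_1(W)\|\ll e(W)$, and
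\[
\|v(W)\|\ll e(W)+|u(W)| .
\]

It remains to show that $\Ext^j(\Pi,W)=0$ for $j\ne1$, since then $s(W)=\|v(W)\|+|\chi(\Pi,W)|\ll\|v(W)\|$. For $j<0$ this holds because $\Pi,W\in\cA$. For $j=0$ it holds because the $F_i$ are simple and are not subobjects of $W$. For $j>2$ it follows from Serre duality.

For $j=2$ we must exclude a non-zero map $\cH^0(W)\to\Pi\otimes\omega_X$. If such a map vanishes along $D_1$, we divide it by the equation of $D_1$ and multiply it by the equation of another curve in $|D_1|$. After finitely many steps, it does not vanish along $D_1$. Composing with a general map $\Pi\otimes\omega_X\to P_1$ gives a non-zero map $W\to P_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construct}]
By Lemma \ref{lem:HN}, it remains to prove that $\|v(E)\|\ll|Z_\eta(E)|$ for all semistable $E\in\cA$ with $e(E)>0$. Every subobject $E'\subset E$ satisfies $0\le e(E')\le e(E)$. So semistability gives
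\begin{equation}\label{eq:ss}
(u+\eta r)(E')\le|Z_\eta(E)|,\qquad(u+\eta r)(E/E')\ge-|Z_\eta(E)| .
\end{equation}

We construct a filtration $E_1\subset E_2\subset E$. Starting from $E$, we repeatedly divide by a non-zero subobject that is positive or in $\cE$. Only finitely many of these subobjects have $e>0$. Each of the others increases $u+\eta r$ of the total kernel by a definite amount. By \eqref{eq:ss}, the process ends with a quotient $E/E_1$.

Starting from $E/E_1$, we repeatedly pass to the kernel of a non-zero quotient that is negative or in $\cE$. Only finitely many of these quotients are negative, since these have $e\ge1/q$. Each of the others lowers the rank of $\cH^0$. So this process ends with a subobject $W=E_2/E_1$, which satisfies the hypotheses of Lemma \ref{lem:middle}.

Let $\Sigma_+$ be the sum of $s$ over the positive factors of $E_1$, and $\Sigma_-$ the sum of $s$ over the negative factors of $E/E_2$. Put $\Sigma=\Sigma_++s(W)+\Sigma_-$. We have $\Hom(\Pi,E)=0$, since $\Pi$ has phase $1$ and $E$ is semistable of smaller phase. By Lemma \ref{lem:count},
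\[
\|v(E_1)\|+\|v(E/E_2)\|+\|v(E)\|\ll\Sigma .
\]
Together with \eqref{eq:ss}, this shows that each of $u(E_1)$, $-u(E/E_2)$ and $|u(E)|$ is $\ll|Z_\eta(E)|+\eta\Sigma$. Since $e$ and $u$ vanish on $\cE$, we obtain
\begin{align*}
\Sigma_+&\le C_0(\Lambda e(E_1)+u(E_1))\ll|Z_\eta(E)|+\eta\Sigma,\\
\Sigma_-&\le C_0(\Lambda e(E/E_2)-u(E/E_2))\ll|Z_\eta(E)|+\eta\Sigma,\\
s(W)&\ll e(E)+|u(E)|+\Sigma_++\Sigma_-\ll|Z_\eta(E)|+\eta\Sigma .
\end{align*}
Thus $\Sigma\le C(|Z_\eta(E)|+\eta\Sigma)$, with $C$ independent of $E$ and $\eta$. For $\eta\le1/(2C)$ we conclude that $\|v(E)\|\ll\Sigma\le2C\,|Z_\eta(E)|$.
\end{proof}

\section{Boundary of the geometric chamber}\label{sec:boundary}

We now show that ample boundary points force discontinuities, and finish the proofs of the main theorems. We begin with boundary points in the $(\beta,\alpha)$-plane of a fixed pair $(H,B)$.

\begin{Lem}\label{lem:slice}
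Suppose that $\sigma_{t,\alpha}$ converges to a non-geometric stability condition $\tau$ as $t\uparrow\beta$. Then $\Phi(\beta-)<\alpha\le\Phi(\beta)$. The analogous statement holds for $t\downarrow\beta$.
\end{Lem}

\begin{proof}
If $\alpha>\Phi(\beta)$, then $\tau=\sigma_{\beta,\alpha}$ would be geometric. So $\alpha\le\Phi(\beta)$.

By Lemma \ref{lem:local}, whether a stability condition near $\tau$ with $Z(\cO_x)=-1$ is geometric depends only on $\Im Z$. So there is $\delta>0$ such that, for all $t<\beta$ close to $\beta$, the deformation of $\tau$ with central charge $Z_{t,\alpha-\delta}$ is geometric. Theorem \ref{thm:Dell} gives $\Phi(t)<\alpha-\delta$ for these $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
Part (a) is Corollary \ref{cor:limit} and its dual. It gives one implication in (b).

Conversely, let $\tau$ be an ample boundary point, normalized so that $\cO_x$ has phase $1$ and $Z(\cO_x)=-1$. For nearby stability conditions with $Z'(\cO_x)=-1$, write $\Im Z'=\theta'\cdot\ch_1-\beta'r$. By Lemma \ref{lem:local}, $U$ is given near $\tau$ by finitely many inequalities
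\[
\theta'\cdot\ch_1(v_j)-\beta'r(v_j)>0,
\]
whose left-hand sides vanish at $\tau$. This polyhedral set is non-empty and does not contain $\tau$. So it has a facet, defined by $v_1$ say.

Suppose that $r(v_1)=0$. Then the facet contains a point $\tau'$ with $\theta'$ rational and ample, and $\beta'$ irrational. Some $\cO_x$ has a proper $\tau'$-stable subobject $A$ of phase $1$, so that $-1<Z'(A)<0$. At nearby points of $U$, the object $A$ is stable of phase in $(0,1)$. It therefore lies in the hearts of Theorem \ref{thm:Dell}. Passing to the limit, we see that $\Im Z'$ is non-negative on $\cH^0(A)$ and on $\cH^{-1}(A)[1]$. So it vanishes on both. As $\theta'$ is rational and $\beta'$ is not, both sheaves have rank zero. Hence $\cH^{-1}(A)=0$ and $\cH^0(A)$ has finite length, contradicting $Z'(A)>-1$.

Therefore $r(v_1)\ne0$. The interior of the facet then contains a point at which $\theta'$ is a positive multiple of an ample divisor $H$. We can approach this point from $U$ by varying $\beta'$ alone. After rescaling the imaginary part, Lemma \ref{lem:slice} shows that the corresponding function $\Phi_{H,B}$ is discontinuous.
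\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conseq}]
(a) In Picard rank one, the functions $\Phi_{H,B}$ differ only by a rescaling of the variable and by linear terms. Since $U$ is open and connected, Theorem \ref{thm:walls} reduces us to the following claim: if $\partial U$ is non-empty, then it contains an ample point.

Near $\overline U$, normalize $Z(\cO_x)=-1$ and write $\Im Z=a\,d-b\,r$. On $U$ we have $a>0$ and $\alpha>\Phi_{H,B}(b/a)$. The lower bound in Lemma \ref{lem:bounds} grows quadratically in $b/a$. So a boundary point with $a=0$ also has $b=0$.

Suppose that all boundary points lie in the locus $a=b=0$, which has real codimension two. Take a small ball around a boundary point and remove this locus. The remaining set is connected, meets $U$ and does not meet $\partial U$, so it is contained in $U$. But it contains points with $a<0$, a contradiction.

(b) Let $\pi\colon X'\to X$ be a connected \'etale cover of degree $k$, and let $\Phi'$ be the Le Potier function of $(X',\pi^*H,\pi^*B)$. Both $\pi^*$ and $\pi_*$ preserve $\mu$-semistability. The first multiplies slopes and heights by $k$, and the second divides them by $k$. Hence $\Phi'(k\beta)=k\,\Phi(\beta)$. By Theorem \ref{thm:regular}, the jumps of $\Phi'$ are at most $1$.
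\end{proof}

\appendix

\section{A bound on Ext groups}\label{app:hom}

In Lemma \ref{lem:signs} we used an estimate that is linear in the rank. It follows from the Bogomolov inequality.

\begin{Lem}\label{lem:hom}
Fix a vector bundle $V$ on $X$ and a compact interval. For $\mu$-semistable sheaves $Y$ with slope in this interval,
\[
\sum_j\ext^j(V,Y)\ll r(Y)+|c(Y)| .
\]
\end{Lem}

\begin{proof}
We first show that $\hom(Y,V)\ll r(Y)+|c(Y)|$. We have $c(Y)\le c(Y^{\vee\vee})\ll r(Y)$, so we may assume that $Y$ is locally free.

By semistability, $\Hom(Y,V(-j_0D))=0$ for some $j_0$ independent of $Y$. The quotient $V/V(-j_0D)$ has a filtration by finitely many line bundles $L$ on $D$. So it suffices to bound $\hom(Y|_D,L)$.

Let $R$ be the quotient of $Y|_D$ formed by the Harder--Narasimhan factors of slope at most $\deg L$. A semistable bundle of non-negative degree on a curve has $h^0\le\deg+\operatorname{rk}$. Hence
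\[
\hom(Y|_D,L)=\hom(R,L)\le(\deg L+1)\operatorname{rk}R-\deg R .
\]
The kernel $N$ of $Y\to R$ lies between $Y(-D)$ and $Y$. So its $\mu$-stable factors have slopes in $[\mu(Y)-n,\mu(Y)]$, and Lemma \ref{lem:bounds} gives $c(Y)-c(R)=c(N)\ll r(Y)$. Since $|c(R)-\deg R|\ll r(Y)$, we obtain $-\deg R\ll r(Y)+|c(Y)|$. This proves the bound on $\hom(Y,V)$.

Applied to $V\otimes\omega_X$, this bounds $\ext^2(V,Y)$ by Serre duality. Applied to $Y^\vee$, $V^\vee$ and $-B$, it bounds $\hom(V,Y)\le\hom(Y^\vee,V^\vee)$. Finally, $|\chi(V,Y)|\ll\|v(Y)\|\ll r(Y)+|c(Y)|$ by Lemma \ref{lem:bounds}, and this bounds $\ext^1(V,Y)$.
\end{proof}

\begin{thebibliography}{DLP85}

\bibitem[Bay18]{Bay} A.~Bayer, \emph{Wall-crossing implies Brill--Noether: applications of stability conditions on surfaces}, in: Algebraic geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. \textbf{97.1}, Amer. Math. Soc., 2018.

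\bibitem[BM11]{BM} A.~Bayer and E.~Macr\`i, \emph{The space of stability conditions on the local projective plane}, Duke Math. J. \textbf{160} (2011), 263--322.

\bibitem[Bri07]{BriStab} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007), 317--345.

\bibitem[Bri08]{BriK3} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[Del23]{Dell} H.~Dell, \emph{Stability conditions on free abelian quotients}, arXiv:2307.00815.

\bibitem[DLP85]{DLP} J.-M.~Dr\'ezet and J.~Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 193--243.

\bibitem[Fey22]{Fey} S.~Feyzbakhsh, \emph{An effective restriction theorem via wall-crossing and Mercat's conjecture}, Math. Z. \textbf{301} (2022).

\bibitem[FLZ22]{FLZ} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5669--5690.

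\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[LR23]{LR} M.~Lahoz and A.~Rojas, \emph{Chern degree functions}, Commun. Contemp. Math. \textbf{25} (2023).

\bibitem[Laz86]{Laz} R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[Li17]{Li} C.~Li, \emph{The space of stability conditions on the projective plane}, Selecta Math. \textbf{23} (2017), 2927--2945.

\bibitem[Rek23]{Rek} N.~Rekuski, \emph{Contractibility of the geometric stability manifold of a surface}, preprint, 2023.

\bibitem[Tod13]{Toda} Y.~Toda, \emph{Stability conditions and extremal contractions}, Math. Ann. \textbf{357} (2013), 631--685.

\bibitem[TX22]{TX} R.~Tramel and B.~Xia, \emph{Bridgeland stability conditions on surfaces with curves of negative self-intersection}, Adv. Geom. \textbf{22} (2022), 383--408.

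\end{thebibliography}

\end{document}
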